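# Vortex dynamics beyond logarithmic accuracy in toroidally trapped Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the hydrodynamic problem for any number of vortices in a ring-shaped condensate with Thomas–Fermi edges. For harmonic radial confinement and any aspect ratio, the vortex energy and velocities are obtained as explicit convergent series, including the term of order one that accompanies the large logarithm. For an infinite-dimensional family of soft-walled rings, a conformal mapping onto the hyperbolic plane gives them in closed form. Two of these closed forms bound the Green's function of the harmonic trap from above and below when the ratio of the radii is at most three. The bounds show that box images overestimate the pair interaction at a distance of one ring width by a factor between 2.8 and 6.2. We conclude with the effect of friction.

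## Introduction

Ring-shaped quantum gases sustain persistent currents [1,2], and the formation, decay and instabilities of these currents involve quantized vortices moving between the two edges of the ring [3]. A vortex responds to both edges, to the other vortices and to the variation of the density. In a smooth trap these influences act on the same length scale, and they have to be treated together.

Schulte, Santos, Sanpera and Lewenstein [4] studied this problem by images and conformal mapping. For a box-like ring they found closed formulas for one and two vortices, after approximating the ring by an infinite strip. For harmonic confinement they added to the box velocity the local drift of Ref. [5], which is known to logarithmic accuracy. The box problem has an exact solution in theta functions, due to Fetter [6] and developed further in Refs. [7–9]. Smooth rings have been treated by multiplying the box energy by the local density [7], or numerically, with an analytical precession frequency described as out of reach [10].

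The difficulty was identified by Anglin [11]. The constant that accompanies the logarithm depends on the flow in the entire cloud, and ordinary images do not describe a Thomas–Fermi edge (see also Ref. [12]). Exact flows are known for a few unbounded profiles: a linear ramp [11], a Gaussian [13], and densities that lead to a Helmholtz equation [13–15]. Closest to our work is Ruban's solution for the ring $n\propto\mathrm{sech}^2(\alpha\ln r)$, which is an image sum of Bessel functions [15]. That profile fills the plane and has no edges. Ruban left the case of more general profiles for a separate investigation.

In this paper we give what are, to our knowledge, the first exact solutions for rings with Thomas–Fermi edges. They cover the harmonic trap of Ref. [4], with any number of vortices and any persistent current, and they contain no adjustable cutoff.

Section I recalls the reduction of the vortex dynamics to a Green's function. Section II solves a family of soft-walled traps in closed form. Section III gives the exact solution for the harmonic trap and bounds it by the closed forms. Section IV treats dissipation, and Sec. V contains our conclusions.

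## I. Model

With $\hbar$ and the atomic mass set to one, the quasi-2D condensate obeys
$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+V\Psi+g|\Psi|^2\Psi . \tag{1}
$$
The Thomas–Fermi density $n=(\mu-V)/g$ occupies the annulus $R_1<r<R_2$, and the local healing length is $\eta=(2gn)^{-1/2}$. There are $N$ vortices of charge $q_j=\pm1$ at positions $\mathbf r_j$, and the phase winds $\ell$ times along the inner edge. We consider the limit $\eta\to0$ at fixed geometry. We write
$$
s=\ln(r/R_1),\qquad b=\ln(R_2/R_1),
$$
and a prime denotes $d/ds=r\,d/dr$.

The reduction in this section is the usual matched asymptotic expansion [11,14], in the Hamiltonian form of Refs. [13,15]. We include it to fix all constants. It is a formal expansion, whose leading logarithmic order has been justified rigorously for positive background densities [16]. The later sections are exact statements about the resulting equations, unless an error term is indicated.

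Away from the cores $\nabla\cdot(n\mathbf u)=0$, where $\mathbf u$ is the superfluid velocity. Hence $n\mathbf u=-\mathbf e_z\times\nabla\psi$, with
$$
-\nabla\cdot(n^{-1}\nabla\psi)=2\pi\sum_jq_j\,\delta(\mathbf r-\mathbf r_j), \tag{2}
$$
and $\psi$ is constant on each edge. Let $G(\mathbf r,\mathbf r_0)$ be the solution for one unit charge that vanishes on both edges. Let $\chi$ be the source-free solution equal to 1 on the inner edge and 0 on the outer edge, and let $2\pi/I$ be its circulation. Both functions are unique by the maximum principle.

The circulation of $G$ along the inner edge, as a function of $\mathbf r_0$, is a source-free solution. It tends to $-2\pi$ at the inner edge and to 0 at the outer edge, so it equals $-2\pi\chi(\mathbf r_0)$. Therefore
$$
\psi=\sum_jq_jG(\mathbf r,\mathbf r_j)+I\Big(\ell+\sum_jq_j\chi_j\Big)\chi(\mathbf r), \tag{3}
$$
where a subscript $j$ means evaluation at $\mathbf r_j$. For an axisymmetric density,
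$$
I=\int_0^bn\,ds,\qquad \chi(s)=\frac1I\int_s^bn\,d\tilde s . \tag{4}
$$

The substitution $G=\sqrt{n(\mathbf r)n(\mathbf r_0)}\,F$ gives
$$
(-\partial_s^2-\partial_\theta^2+W)F=2\pi\,\delta(s-s_0)\,\delta(\theta-\theta_0),\qquad W=\sqrt n\,(\partial_s^2+\partial_\theta^2)\,n^{-1/2}. \tag{5}
$$
The regular part of $F$ is
$$
h(\mathbf r_0)=\lim_{\mathbf r\to\mathbf r_0}\big[F(\mathbf r,\mathbf r_0)+\ln|\mathbf r-\mathbf r_0|\big]. \tag{6}
$$

Near a core we divide $\Psi$ by the ground state. The quotient $w$ obeys
$$
i\partial_tw=-\tfrac12\nabla^2w-\tfrac12\nabla\ln n\cdot\nabla w+gn(|w|^2-1)w .
$$
We put $\partial_tw=-\dot{\mathbf r}_j\cdot\nabla w$, multiply by $\nabla\bar w$, and integrate the real part over a disk of radius $\rho$, with $\eta\ll\rho\ll R_2-R_1$. To first order in the gradients, the terms are as follows.

- The left side gives $-\pi q_j\mathbf e_z\times\dot{\mathbf r}_j$, because the Jacobian of $w$ integrates to $\pi q_j$.
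- The Laplacian gives $-\frac12\oint[(\mathbf u\cdot\mathbf e_\rho)\mathbf u-\frac12u^2\mathbf e_\rho]\,dl=-\pi q_j\mathbf e_z\times\langle\mathbf u\rangle$, where $\langle\mathbf u\rangle$ is the average over the circle.
- The last two terms give $-\frac12\nabla\ln n$ times $\int[\frac12|\nabla w|^2+\frac12gn(1-|w|^2)^2]\,d^2r$. This integral is the known core energy $\pi\ln(1.464\rho/\eta_j)$ [17].

Thus
$$
\dot{\mathbf r}_j=\langle\mathbf u\rangle-\frac{q_j}2\ln\frac{1.464\rho}{\eta_j}\;\mathbf e_z\times\nabla\ln n . \tag{7}
$$
Let $\psi_j=\psi-q_jG(\cdot,\mathbf r_j)$. Expanding $\sqrt n\,F$ about $\mathbf r_j$ and using the symmetry of $F$, we find
$$
\langle\mathbf u\rangle=-\mathbf e_z\times\Big\{\frac{\nabla\psi_j}{n_j}+\frac{q_j}2\Big[\nabla h+\big(h-\ln\rho+\tfrac12\big)\nabla\ln n\Big]\Big\}. \tag{8}
$$
The radius $\rho$ cancels between Eqs. (7) and (8). Since $\eta\propto n^{-1/2}$, the result is
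$$
2\pi q_jn_j\,\dot{\mathbf r}_j=-\mathbf e_z\times\nabla_jE, \tag{9}
$$
with the Kirchhoff–Routh function
$$
E=\pi\sum_jn_j\Big[\ln\frac{1.464}{\eta_j}+h_j\Big]+2\pi\sum_{i<j}q_iq_j\sqrt{n_in_j}\,F(\mathbf r_i,\mathbf r_j)+\pi I\Big(\ell+\sum_jq_j\chi_j\Big)^2 . \tag{10}
$$
In particular, one vortex in an axisymmetric trap precesses with the angular velocity $\Omega$ given by
$$
r^2\Omega=\ell+q\chi-\frac q2\Big[\gamma\Big(\ln\frac{1.464}{\eta}+h+\frac12\Big)+h'\Big],\qquad \gamma=(\ln n)' . \tag{11}
$$
It remains to find $F$.

## II. Soft-walled toroidal traps. Conformal mapping

### Analytical method

As in Ref. [4], we map the ring onto a strip and the strip onto the upper half-plane:
$$
x=\pi\theta/b,\qquad y=\pi s/b\in(0,\pi),\qquad \xi=e^{x+iy}. \tag{12}
$$
One turn around the ring increases $x$ by $P=2\pi^2/b$. We give the half-plane its hyperbolic metric, $|d\xi|^2/(\mathrm{Im}\,\xi)^2=(dx^2+dy^2)/\sin^2y$. Its Laplacian is $\Delta_H=\sin^2y\,(\partial_x^2+\partial_y^2)$, and Eq. (5) becomes
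$$
(-\Delta_H+U)F=2\pi\delta_H,\qquad U=\frac{b^2}{\pi^2}\,W\sin^2y=\sqrt n\,\Delta_H\,n^{-1/2}, \tag{13}
$$
where $\delta_H$ is the delta function for the hyperbolic area.

Suppose that $U$ is a constant, $U=\nu(\nu-1)$ with $\nu\ge1$. A function $f$ of the hyperbolic distance $d$ from the source then satisfies $f_{dd}+\coth d\,f_d=\nu(\nu-1)f$. The decaying solution is the Legendre function [18,19]
$$
Q_{\nu-1}(\cosh d)=\frac{\sqrt\pi\,\Gamma(\nu)}{\Gamma(\nu+\frac12)}\,e^{-\nu d}\,{}_2F_1\big(\tfrac12,\nu;\nu+\tfrac12;e^{-2d}\big). \tag{14}
$$
It is positive and decreasing. For $d\to0$ it behaves as $-\ln(d/2)-C_\nu$, where
$$
C_\nu=\gamma_E+\frac{d\ln\Gamma(\nu)}{d\nu}
$$
and $\gamma_E$ is Euler's constant.

Both edges lie at infinite hyperbolic distance, so they require no images. Images are needed only to make the solution periodic in $\theta$:
$$
F_\nu=\sum_{l=-\infty}^{\infty}Q_{\nu-1}\!\left(\frac{\cosh(x-x_0+lP)-\cos y\cos y_0}{\sin y\,\sin y_0}\right). \tag{15}
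$$
The argument of $Q_{\nu-1}$ is the hyperbolic cosine of the distance to the $l$-th image, and it is at least $\cosh(x-x_0+lP)$. By Eq. (14), the series converges like $e^{-\nu|l|P}$ and its sum vanishes like $\sin^\nu y$ at the edges. It has the required singularity, so it is the Green's function.

Close to the source, $d\simeq\pi|\mathbf r-\mathbf r_0|/(br\sin y)$. Hence
$$
h_\nu=\ln\frac{2br\sin y}{\pi}-C_\nu+2\sum_{l\ge1}Q_{\nu-1}\Big(1+\frac{\cosh lP-1}{\sin^2y}\Big). \tag{16}
$$

We now construct the traps for which $U$ is constant. The function $(\mathrm{Im}\,\xi)^\nu$ is an eigenfunction of $\Delta_H$ with eigenvalue $\nu(\nu-1)$. So is its transform $(\mathrm{Im}\,\xi/|\xi-\xi_0|^2)^\nu$ under the isometry $\xi\mapsto-1/(\xi-\xi_0)$, for any real $\xi_0$ [19]. Superposing these functions with $\xi_0=\pm e^{\tilde x}$, we obtain
$$
n=\frac1{(\Phi_1+\Phi_2)^2},\qquad \Phi_{1,2}=\int_{-\infty}^{\infty}A_{1,2}(\tilde x)\left[\frac{\sin y}{\cosh(x-\tilde x)\mp\cos y}\right]^\nu d\tilde x . \tag{17}
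$$
Here $A_1$ and $A_2$ are arbitrary positive continuous functions of period $P$, and the trap is $V=\mu-gn$.

For $y\to0$ the first kernel concentrates at $\tilde x=x$, which gives
$$
\Phi_1\simeq2^\nu B(\tfrac12,\nu-\tfrac12)\,A_1(x)\,y^{1-\nu},\qquad \Phi_2=O(y^\nu),
$$
with $B$ the beta function. At the outer edge the roles of $\Phi_1$ and $\Phi_2$ are exchanged. The density therefore behaves as the power $2\nu-2$ of the distance to the edge.

Each $\Phi_i$ solves Eq. (5) without source, so $\sqrt n\,\Phi_1$ solves Eq. (2) without source. It has the boundary values of $\chi$, and consequently
$$
\chi=\frac{\Phi_1}{\Phi_1+\Phi_2},\qquad \frac{2\pi}I=\oint(\Phi_1\partial_s\Phi_2-\Phi_2\partial_s\Phi_1)\,d\theta, \tag{18}
$$
where the integral is taken over any circle $s=\text{const}$.

**Equations (10) and (15)–(18) give the Kirchhoff–Routh function of $N$ vortices in closed form for every trap of the family (17).** No axial symmetry is required.

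The choice $\nu=1$ with constant $A_1=A_2$ is the box. The choice $\nu=3/2$ gives the linear edges of a generic Thomas–Fermi cloud, and $A_{1,2}$ then set the steepness of the two walls as arbitrary functions of the angle. For constant $A_1=A_2$ this profile has a parabolic maximum, $n\propto1-\frac34(y-\frac\pi2)^2+\dots$.

### One vortex in the torus

For constant $A_{1,2}$, Eqs. (11) and (16) give
$$
r^2\Omega=\ell+q\Big(\chi-\frac12\Big)-\frac q2\left\{\frac\pi b\cot y+\gamma\left[\ln\frac{2.928\,br\sin y}{\pi\eta}-C_\nu+\frac12\right]\right\}. \tag{19}
$$
We have omitted the images, which are of order $e^{-\nu P}$. For the radii $12\,\mu$m and $18\,\mu$m of Ref. [4], $P\approx49$.

Two limits provide checks. For $\gamma=0$, Eq. (19) is the strip formula of Ref. [4] plus the term $\ell+q\chi$, which accounts for the circulation around the hole [6]. For $\nu=3/2$ we have $C_\nu=2-2\ln2$. At a small distance $D$ from an edge, Eq. (16) then gives $h\simeq\ln(8D)-2$, which is Anglin's result for a linear ramp [11].

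### Two vortices in the torus

In an axisymmetric trap, Eq. (9) conserves $\sum_jq_j\int_{r_j}^{R_2}nr\,dr$. A vortex and an antivortex that start at the same radius therefore always share a common radius $r$. If $\vartheta$ is their relative angle, conservation of $E$ reads
$$
n(r)\Big[\ln\frac{1.464}{\eta(r)}+h(r)-F(r,\vartheta)\Big]=\varepsilon, \tag{20}
$$
where $\varepsilon=(E-\pi I\ell^2)/2\pi$. For the family (17) and $|\vartheta|\le\pi$, the trajectories are thus
$$
Q_{\nu-1}\Big(1+\frac{\cosh(\pi\vartheta/b)-1}{\sin^2y}\Big)=\ln\frac{2.928\,br\sin y}{\pi\eta}-C_\nu-\frac{\varepsilon}{n}, \tag{21}
$$
up to terms of order $e^{-\nu P/2}$.

## III. Harmonic toroidal trap

Let $V=\frac12\omega^2(r-\bar R)^2$, so that $n=(\omega^2/2g)(r-R_1)(R_2-r)$ with $R_1>0$. In terms of
$$
c_1=\tfrac12\coth\frac s2,\qquad c_2=\tfrac12\coth\frac{b-s}2,
$$
we have $\gamma=1+c_1-c_2$ and $\gamma'=\frac12-c_1^2-c_2^2<0$. Hence
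$$
W=\frac{\gamma^2}4-\frac{\gamma'}2=\frac34(c_1^2+c_2^2)-\frac12c_1c_2+\frac12(c_1-c_2)>0. \tag{22}
$$

### Exact solution

We expand $F=\sum_mF_{|m|}(s,s_0)\,e^{im(\theta-\theta_0)}$. The radial Green's function $F_m$ is built from the solutions $f_-$ and $f_+$ of $f''=(m^2+W)f$ that vanish at the inner and outer edge, respectively. For $m=0$, Eq. (4) gives
$$
F_0=\frac{I\,\chi(s_>)\,[1-\chi(s_<)]}{\sqrt{n(s)n(s_0)}}, \tag{23}
$$
where $s_>$ and $s_<$ are the larger and the smaller of $s$ and $s_0$.

For $m\ge1$, the function $\varphi=\sqrt n f$ satisfies $\varphi''-\gamma\varphi'-m^2\varphi=0$. We introduce
$$
\lambda=\frac{R_2}{R_2-R_1},\qquad X_+=\lambda\Big(1-\frac r{R_2}\Big),\qquad X_-=\lambda\Big(1-\frac{R_1}r\Big),
$$
$$
\sigma_+=\beta_+=m,\qquad \beta_-=\sqrt{m^2+1},\qquad \sigma_-=\beta_--1 .
$$
Both $X_\pm$ lie in $(0,1)$. With $J(X)=1/X+1/(X-1)$ one finds
$$
X_\pm'=\mp(\lambda-X_\pm),\qquad \gamma=-(\lambda-X_+)J(X_+)=2+(\lambda-X_-)J(X_-).
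$$
The substitution $\varphi=r^{\pm\sigma_\pm}Y_\pm(X_\pm)$ then leads, for either sign, to Heun's equation
$$
Y_{XX}+\Big[\frac{2\beta+1}{X-\lambda}-J\Big]Y_X-\frac{\sigma J}{X-\lambda}\,Y=0. \tag{24}
$$
The exponents at $X=0$ are 0 and 2. The solution that vanishes there is $Y=\sum_{k\ge2}a_kX^k$, with $a_1=0$, $a_2=1$ and
$$
\lambda(k^2-1)\,a_{k+1}=\big[(1+\lambda)k(k-1)+2(\beta-\lambda)k-\sigma\big]a_k-\big[(k-1)(k+2\beta-3)-2\sigma\big]a_{k-1}. \tag{25}
$$
The other finite singular points are $1$ and $\lambda>1$, so both series converge throughout the interior of the ring.

All we need are the logarithmic derivatives
$$
p_\pm\equiv\mp\frac{f_\pm'}{f_\pm}=\pm\frac\gamma2-\sigma_\pm+(\lambda-X_\pm)\frac{\partial_XY_\pm}{Y_\pm}, \tag{26}
$$
in terms of which
$$
F_m=\frac{1}{p_-(s_<)+p_+(s_<)}\,\frac{f_+(s_>)}{f_+(s_<)}=\frac{\exp\big(-\int_{s_<}^{s_>}p_+\,ds\big)}{p_-(s_<)+p_+(s_<)} . \tag{27}
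$$

We next control the sum over $m$. The functions $p_\pm$ obey the Riccati equations $\mp p_\pm'=m^2+W-p_\pm^2$, and each starts from $+\infty$ at its own edge. Since $W>0$, neither can descend to $m$. Let $W_*$ be the maximum of $W$ on an interval $[s-\delta,s+\delta]\subset(0,b)$, and let $\kappa=(m^2+W_*)^{1/2}$. Comparison with the solution for the constant potential $W_*$ that starts from $+\infty$ at an end of this interval gives
$$
m<p_\pm(s)\le\kappa\coth(\kappa\delta). \tag{28}
$$
Thus $p_\pm=m+O(1/m)$. This estimate, and those that follow, are uniform on closed sub-annuli.

The estimate can be refined. The expression
$$
\tilde p_\pm=m+\frac W{2m}\pm\frac{W'}{4m^2}+\frac{W''-W^2}{8m^3}
$$
solves the Riccati equation up to a residual $O(m^{-3})$. The difference $p_\pm-\tilde p_\pm$ obeys a linear equation that is driven by this residual and damped at the rate $p_\pm+\tilde p_\pm>m$. Integrating over an interval of fixed length gives
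$$
p_\pm=\tilde p_\pm+O(m^{-4}). \tag{29}
$$

By Eqs. (27) and (28), $0<F_m\le e^{-m|s-s_0|}/2m$. Each $F_m$ vanishes at the edges, so $F$ does too. Summing the terms $e^{-m|s-s_0|}/2m$ explicitly, we arrive at
$$
F=\ln\frac{\sqrt{rr_0}}{|\mathbf r-\mathbf r_0|}+\frac{|s-s_0|}2+F_0+\sum_{m\ge1}\Big[2F_m-\frac{e^{-m|s-s_0|}}m\Big]\cos m(\theta-\theta_0). \tag{30}
$$
From $p_\pm=m+O(1/m)$, the terms of this series are $O(m^{-3})$ and their first derivatives are $O(m^{-2})$, including at $s=s_0$. The series may therefore be differentiated to obtain the velocities. Letting $\mathbf r\to\mathbf r_0$ gives
$$
h=\ln r+\frac{I\chi(1-\chi)}n+S,\qquad S=\sum_{m\ge1}\Big[\frac2{p_-+p_+}-\frac1m\Big]. \tag{31}
$$

**Equations (10), (30) and (31), with the recurrence (25), give the exact Kirchhoff–Routh function of the harmonic toroidal trap for all $N$, $\ell$ and $R_2/R_1$.**

### Single vortex dynamics

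The Riccati equations allow us to differentiate Eq. (31) explicitly:
$$
S'=2\sum_{m\ge1}\frac{p_--p_+}{p_-+p_+},\qquad S''=4\sum_{m\ge1}\frac{m^2+W-p_-p_+}{p_-+p_+}. \tag{32}
$$
By Eq. (29), the terms of $S$ and $S'$ are $-W/2m^3+O(m^{-5})$ and $-W'/2m^3+O(m^{-5})$, and those of $S''$ are $O(m^{-3})$. Hence $S$ is twice continuously differentiable. If $M$ terms of $S$ or $S'$ are kept and the $m^{-3}$ tail is summed separately, the error is $O(M^{-4})$.

When Eq. (31) is inserted into Eq. (11), the terms containing $\chi$ cancel because $I\chi'=-n$. The precession frequency is
$$
\Omega=\frac{\ell}{r^2}-\frac q{2r^2}\left[\frac{r(R_1+R_2-2r)}{(r-R_1)(R_2-r)}\Big(\ln\frac{1.464\,r}{\eta(r)}+\frac12+S\Big)+S'\right]. \tag{33}
$$
This formula replaces the sum of a box velocity and a local drift used in Ref. [4]. The coefficient of the large logarithm is the familiar one [5]. The functions $S$ and $S'$ supply the complete term of order one.

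### Closed-form bounds

The harmonic trap does not belong to the family (17), but its function $U$ varies little. We show that
$$
\frac{18}{49}<U<\frac34\qquad\text{whenever }R_2\le3R_1 . \tag{34}
$$

For the upper bound we use
$$
c_1^2\le\frac14+\frac1{s^2},\qquad c_2^2\le\frac14+\frac1{(b-s)^2},\qquad \frac{\pi^2}{b^2\sin^2y}=\sum_{j=-\infty}^{\infty}\frac1{(s+jb)^2}>\frac1{s^2}+\frac1{(b-s)^2}.
$$
Equation (22) then gives
$$
W-\frac34\,\frac{\pi^2}{b^2\sin^2y}<\frac38-\frac12\big[c_1(c_2-1)+c_2\big].
$$
For $b\le\ln3$ we have $c_2>\frac12\coth(b/2)\ge1$, so the right side is negative. This proves $U<3/4$.

For the lower bound, put $a=b/2$, $\tau=s-a$, $z=\tau/a$ and $v=\sinh\tau/\sinh a$. Then
$$
\Sigma\equiv c_1+c_2=\frac{\sinh a}{\cosh a-\cosh\tau},\qquad c_1-c_2=-v\Sigma,\qquad W=\frac{\Sigma^2}4\Big(1+2v^2-\frac{2v}\Sigma\Big).
$$
For $b\le\ln3$ we have $\Sigma\ge\coth(a/2)\ge2+\sqrt3$ and $z^2\le(\sinh a/a)^2v^2\le\frac98v^2$. Completing the square in the remaining $\frac78v^2$ gives
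$$
1+2v^2-\frac{2v}\Sigma\ge1+z^2-\frac8{7\Sigma^2}\ge0.917\,(1+z^2).
$$
In addition, $\Sigma\ge1/s+1/(b-s)=2/[a(1-z^2)]$. The product formula for $\sin y=\cos(\pi z/2)$ gives
$$
\frac{\sin^2y}{(1-z^2)^2}=\prod_{j\ge1}\Big[1-\frac{z^2}{(2j+1)^2}\Big]^2\ge1-\Big(\frac{\pi^2}4-2\Big)z^2\ge1-\frac{z^2}2 .
$$
Since $(1+z^2)(1-z^2/2)\ge1$ for $|z|\le1$, we obtain $U\ge0.917\times4/\pi^2>0.371>18/49$. This completes the proof of Eq. (34).

The two limits in Eq. (34) are the values of $\nu(\nu-1)$ at $\nu=9/7$ and $\nu=3/2$. For any $\nu$, the difference $F_\nu-F$ is continuous at the source, vanishes at the edges, and satisfies
$$
(-\Delta_H+U)(F_\nu-F)=[U-\nu(\nu-1)]\,F_\nu .
$$
Because $U>0$, the maximum principle gives this difference the sign of the right side whenever that sign is constant. Therefore, **for $R_2\le3R_1$ and all positions of the vortices,**
$$
F_{3/2}\le F\le F_{9/7},\qquad h_{3/2}\le h\le h_{9/7}. \tag{35}
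$$
For any ratio of the radii, the same argument gives $0<F\le F_1$ and $h\le h_1$.

Now $C_{3/2}=0.6137$ and $C_{9/7}=0.3917$. For $b\le\ln3$ the images in Eq. (16) contribute less than $10^{-7}$. Hence, everywhere in the harmonic ring,
$$
h=\ln\frac{2br\sin y}\pi-C(r),\qquad0.39<C(r)<0.62 . \tag{36}
$$
Setting $C=\frac12$ gives an elementary formula for $h$ whose error is below $0.12$. Multiplying the box result by the local density amounts to setting $C=0$, which lies outside the allowed interval at every radius.

### Vortex–vortex interaction

The effect of the soft walls on the interaction is larger. By Eqs. (14) and (35), the decay of $F$ along the ring is enclosed between $e^{-3\pi|\vartheta|/2b}$ and $e^{-9\pi|\vartheta|/7b}$, up to constant factors. Box images give $e^{-\pi|\vartheta|/b}$, so the factor by which they overestimate $F$ grows exponentially with the separation.

Consider, for example, two vortices at $r=\sqrt{R_1R_2}$ with $\vartheta=b$, about one ring width apart. Their hyperbolic distance is $\pi$, and Eq. (14) gives
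$$
Q_0(\cosh\pi)=0.0865,\qquad Q_{2/7}(\cosh\pi)=0.0303,\qquad Q_{1/2}(\cosh\pi)=0.0141 .
$$
The box value of $F$ is thus too large by a factor between 2.8 and 6.2, for every ring with $R_2\le3R_1$.

The closed vortex–antivortex orbits found numerically in Ref. [4] also follow, for any aspect ratio. Since $F>0$ and $h\le h_1$, the left side of Eq. (20) is bounded above by a function of $r$ that tends to zero at both edges. It tends to $-\infty$ as the two vortices meet. Every level set with $\varepsilon>0$ is therefore compact, and the pair neither collides nor reaches an edge.

If $\varepsilon$ is not a critical value, the level set consists of closed curves, and the motion in $(r,\vartheta)$ is periodic. For $\ell=0$, mirror symmetry keeps $\theta_1+\theta_2$ fixed, so each vortex follows a closed path.

## IV. Dissipation effects

Reference [4] argued from the energy landscape that friction drives vortices to the walls or to annihilation. We can prove this for the standard phenomenological model,
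$$
\dot{\mathbf r}_j=-\frac1{2\pi n_j}\big(q_j\,\mathbf e_z\times\nabla_jE+\alpha\,\nabla_jE\big),\qquad\alpha>0, \tag{37}
$$
in which $\dot E=-\alpha\sum_j|\nabla_jE|^2/2\pi n_j$.

Every term of Eq. (10) that couples vortex $j$ to another vortex is a source-free solution of Eq. (2) in the variable $\mathbf r_j$. Only the one-vortex energy therefore contributes to
$$
\nabla_j\cdot\Big(\frac{\nabla_jE}{n_j}\Big)=-\frac{2\pi}{r_j^2}\,(qr^2\Omega)'_j .
$$
For the harmonic trap, Eq. (33) gives
$$
(qr^2\Omega)'=-\frac12\Big[\gamma'\Big(\ln\frac{1.464\,r}\eta+\frac12+S\Big)+\gamma\Big(1+\frac\gamma2+S'\Big)+S''\Big]. \tag{38}
$$
Fix a closed sub-annulus $\mathcal A$. On it, $\gamma'$ is negative and bounded away from zero, and $\gamma$, $S$, $S'$ and $S''$ are bounded. Expression (38) is therefore positive on $\mathcal A$ once the healing length is below a threshold. The threshold does not depend on $N$, on the charges or on $\ell$. We assume from now on that this condition holds.

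Let $K$ be any compact set of configurations of distinct vortices in $\mathcal A$. On $K$, the divergence of the flow (37) satisfies
$$
\sum_j\nabla_j\cdot\dot{\mathbf r}_j=\alpha\sum_j\frac{(qr^2\Omega)'_j}{r_j^2}-\sum_j\frac{q_j}{2\pi}\nabla\frac1{n_j}\cdot(\mathbf e_z\times\nabla_jE)\;\ge\;k_1-k_2|\nabla E|,
$$
where the $k_i$ denote positive constants.

If a trajectory stays in $K$ up to time $T$, the energy it loses is bounded, and so is $\int_0^T|\nabla E|^2dt$. The Cauchy–Schwarz inequality then gives $k_2\int_0^T|\nabla E|\,dt\le k_3\sqrt T$. Volumes along such trajectories grow at least by the factor $e^{k_1T-k_3\sqrt T}$, while remaining inside $K$. Hence
$$
\mathrm{vol}\{\text{initial data that stay in }K\text{ up to time }T\}\le\mathrm{vol}(K)\,e^{-k_1T+k_3\sqrt T}. \tag{39}
$$

Suppose that a trajectory remains in $\mathcal A$ and keeps all pairs of opposite charge at least a distance $\delta$ apart. Since $E$ decreases, pairs of equal charge also stay apart, so the trajectory remains in one of countably many compact sets $K$. By Eq. (39), such trajectories have measure zero.

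Thus, for every $\delta>0$ and almost every initial configuration, either a vortex leaves $\mathcal A$ or a vortex and an antivortex come closer than $\delta$. In particular, no persistent current can stabilize a vortex configuration in $\mathcal A$.

## V. Conclusions and outlook

We have obtained the Kirchhoff–Routh function of the harmonic toroidal trap as an explicit convergent series, and with it the vortex velocities including the term of order one. We have also extended images and conformal mapping to an infinite-dimensional family of rings with soft walls. This family contains the box, and it reproduces the linear ramp near an edge. For $R_2\le3R_1$, two of its Green's functions enclose that of the harmonic trap and show that box images substantially overestimate the vortex interaction.

The results have three limitations. Equation (9) rests on matched asymptotics, and it fails when a vortex is within a few core sizes of another vortex or inside the surface layer. The bounds (35) apply to energies and not to their gradients, so velocities in the harmonic trap must be taken from Eqs. (30)–(33). We have made no comparison with simulations of Eq. (1).

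Equation (33) has no free parameter and would be a direct test of the theory. Equations (15) and (30) also provide what is needed to study the stability of vortex necklaces [3,9] in smooth traps, and the non-axisymmetric members of Eq. (17) offer solvable models of modulated rings.

## References

1. C. Ryu *et al.*, Phys. Rev. Lett. **99**, 260401 (2007).
2. A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011).
3. D. Hernández-Rajkov *et al.*, Nat. Phys. **20**, 939 (2024).
4. T. Schulte, L. Santos, A. Sanpera and M. Lewenstein, Phys. Rev. A **66**, 033602 (2002); cond-mat/0202481.
5. A. A. Svidzinsky and A. L. Fetter, Phys. Rev. A **62**, 063617 (2000).
6. A. L. Fetter, Phys. Rev. **153**, 285 (1967).
7. L. A. Toikka and K.-A. Suominen, Phys. Rev. A **93**, 053613 (2016).
8. N.-E. Guenther, P. Massignan and A. L. Fetter, Phys. Rev. A **96**, 063608 (2017).
9. M. Caldara, A. Richaud, M. Capone and P. Massignan, arXiv:2301.08493.
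10. P. Mason and N. G. Berloff, Phys. Rev. A **79**, 043620 (2009).
11. J. R. Anglin, Phys. Rev. A **65**, 063611 (2002).
12. A. J. Groszek, D. M. Paganin, K. Helmerson and T. P. Simula, Phys. Rev. A **97**, 023617 (2018).
13. V. P. Ruban, arXiv:1612.00165.
14. B. Y. Rubinstein and L. M. Pismen, Physica D **78**, 1 (1994).
15. V. P. Ruban, arXiv:1702.07775.
16. R. L. Jerrard and D. Smets, Ann. Sc. Norm. Super. Pisa Cl. Sci. **14**, 729 (2015).
17. V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7**, 858 (1958); C. J. Pethick and H. Smith, *Bose–Einstein Condensation in Dilute Gases* (Cambridge University Press, 2008), Chap. 9.
18. *NIST Digital Library of Mathematical Functions*, Chaps. 14 and 31.
19. H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed. (American Mathematical Society, 2002), for the standard facts on the hyperbolic Laplacian and its image sums.
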